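\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
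\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Common factors at every fiber and every prime]{Common factors of zeta functions of Calabi--Yau pencils at every fiber and every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran, Kelly, Salerno, Sperber, Voight and Whitcher showed that invertible Calabi--Yau pencils with equal dual weights share a factor of their zeta functions at smooth nondegenerate fibers in good characteristic, and they bounded its degree from below. We construct a common factor for every fiber over every finite field, and we compute its degree exactly. In characteristic $p$ the factor depends only on the prime-to-$p$ parts of the dual weights and of their sum; conversely, the point counts modulo $q$ determine these integers. For smooth fibers in $\PP^n$ we also remove the hypothesis of invertibility: it is enough that the Picard--Fuchs equations agree.
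\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The zeta function $Z(X,T)=\exp\bigl(\sum_{r\geq1}\#X(\F_{q^r})T^r/r\bigr)$ of a variety over $\F_q$ is rational, and for Calabi--Yau hypersurfaces its factors reflect mirror symmetry. Candelas, de la Ossa and Rodriguez Villegas \cite{CORV} found a factor common to the Dwork pencil of quintics and its mirror. Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKSSVW} proved that a factor is shared by all invertible pencils in $\PP^n$ whose Berglund--H\"ubsch--Krawitz mirrors lie in quotients of the same weighted projective space.

Their theorem concerns smooth fibers in good characteristic. They raise the possibility that it persists at singular fibers, and they expect this for K3 surfaces \cite[\S4.5]{DKSSVW}. There are two obstacles to a general statement. At a singular fiber, a piece of the middle cohomology may cancel against another cohomology group and disappear from the zeta function. In bad characteristic every fiber may be singular, and the order of the Picard--Fuchs equation is no longer the right degree (Example~\ref{exm:drop}). We show that the common factor is never cancelled, and we find its degree in all cases.

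\subsection{Main theorem}

Let $n\geq2$. Following the classification of Kreuzer--Skarke \cite{KS}, we call $F_A=\sum_{i=0}^n\prod_{j=0}^nx_j^{a_{ij}}$ \emph{invertible} if it is a sum, in disjoint sets of variables, of
\begin{align*}
\text{chains}&\quad x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}&&(m\geq1),\\
\text{loops}&\quad x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}x_1&&(m\geq2),
\end{align*}
with all $a_i\geq2$. A Fermat term is a chain of length one. Such a polynomial is homogeneous of some degree $\delta$ for coprime positive weights $r_0,\dots,r_n$. We impose the Calabi--Yau condition $\delta=\sum r_j$. With $M=x_0\cdots x_n$, the \emph{invertible pencil} attached to $A=(a_{ij})$ is
\[ X_{A,\lambda}\colon\quad F_A-\lambda M=0\quad\text{in }\PP(r_0,\dots,r_n). \]
The \emph{dual weights} are the coprime positive integers $\bq=(q_0,\dots,q_n)$ such that $\bq A=d\one$ for some $d$, where $\one=(1,\dots,1)$. The Calabi--Yau condition is equivalent to $d=\sum q_i$. The parameter of \cite{DKSSVW} is $\psi=\lambda/d$; we use $\lambda$ so that the pencil is nonconstant in every characteristic.

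An element of $(\Q/\Z)^{n+1}$ is \emph{narrow} if none of its coordinates is zero. We write $\nu(S)$ for the number of narrow elements of a set $S$. Let $J\subset(\Q/\Z)^{n+1}$ be the cyclic group generated by $\bq/d$. By G\"ahrs \cite{Gahrs} (see \cite[\S4.1]{DKSSVW}), the Picard--Fuchs equation of the holomorphic form has order $D=\nu(J)$.

For any fiber over $\F_q$, define a rational function $P_{A,\lambda}$ by
\begin{equation}\label{eq:P}
Z(X_{A,\lambda},T)=\frac{P_{A,\lambda}(T)^{(-1)^n}}{(1-T)(1-qT)\cdots(1-q^{n-1}T)}.
\end{equation}
Its \emph{numerator} is always taken in lowest terms, and lies in $1+T\Z[T]$. The main theorem of \cite{DKSSVW} treats two pencils in $\PP^n$ with the same dual weights. It states that if $\gcd(q,(n+1)d)=1$ and both fibers are smooth and nondegenerate, then $P_{A,\lambda}$ and $P_{B,\lambda}$ have a common factor in $\Q[T]$ of degree at least $D$.

Let $p$ be the characteristic of $\F_q$. We write $u'$ for the prime-to-$p$ part of an integer $u$, and $G'$ for the prime-to-$p$ part of a finite abelian group $G$. Put
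\[ e=q_0'+\dots+q_n',\qquad D_p=\nu(J')=\#\{j\in\Z/d'\Z: jq_i'\neq0\text{ for all }i\}. \]
We call $\lambda\in\overline\F_p$ \emph{critical} if
\[ e=d'\qquad\text{and}\qquad\lambda^e\prod_i(q_i')^{q_i'}=e^e. \]
In particular, $0$ is never critical.

\begin{thm}\label{thm:main}
Let $X_{A,\lambda}$ and $X_{B,\lambda}$ be invertible pencils with the same dual weights. For every finite field $\F_q$ and every $\lambda\in\F_q$ there is a polynomial $R_\lambda\in1+T\Z[T]$, depending only on $q$, $\lambda$, $d'$ and the multiset $\{q_0',\dots,q_n'\}$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $R_\lambda$ divides the numerators of $P_{A,\lambda}$ and $P_{B,\lambda}$.
\item Its degree is
\[ \deg R_\lambda=\begin{cases}D_p+\max(0,e-d')&\text{if $\lambda$ is nonzero and not critical,}\\ D_p&\text{if }\lambda=0,\\ D_p-1&\text{if $\lambda$ is critical.}\end{cases} \]
\item If $\lambda$ is not critical, then $P_{A,\lambda}$ and $P_{B,\lambda}$ are polynomials whose reciprocal roots have absolute value $q^{(n-1)/2}$, whether or not the fibers are smooth.
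\item Every reciprocal zero and pole of $P_{A,\lambda}/R_\lambda$ and $P_{B,\lambda}/R_\lambda$ is $q$ times an algebraic integer.
\end{enumerate}
\end{thm}

Suppose $p\nmid d$. Then $D_p=D$ and $e\leq d$. A critical fiber is singular at the points of the torus where the $i$th monomial of $F_A$ equals $q_i\lambda M/d$ for all $i$. So under the hypotheses of \cite{DKSSVW} the factor has degree exactly $D$. The degree in (b) is best possible: in every dimension there are two pencils for which $R_\lambda$ is the greatest common factor for all $q$ and $\lambda$ (Example~\ref{exm:sharp}).

The closest later result is due to Kloosterman \cite{Klo}. He covers both pencils by one deformed Fermat hypersurface and obtains a common factor which is sometimes larger. His method also applies to Delsarte pencils that we do not consider. It requires $p\nmid\det A\det B$, and his statement about zeta functions requires the cover and the fibers to be smooth. Theorem~\ref{thm:group} gives a factor of the same degree as his in that range, and extends it to all fibers and all characteristics.

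Hypergeometric factors and point counts were obtained by Miyatani \cite{Miy} under congruence conditions on $q$, for K3 pencils in \cite{DKSSVW2,Davis}, and for toric compactifications by Beukers--Cohen--Mellit \cite{BCM} and Abdelraouf \cite{Abd}. Sums of the shape \eqref{eq:trace} appear in the last two papers. What we add is that they give actual factors of $P_{A,\lambda}$, of known degree, with no condition on $p$ or $\lambda$.

We use the Fourier transform of a Kloosterman sheaf. This idea is due to Katz \cite{ESDE,KatzDwork}. Rojas-Le\'on and Wan \cite{RLW} carried it out for the toric mirror of the Dwork pencil, including the case $p\mid n+1$, and Section~\ref{sec:factor} generalizes their computation. The passage to prime-to-$p$ parts is familiar from work of Adolphson--Sperber \cite{AS} and from hypergeometric motives at wild primes \cite{RRV}. The main new step is the control of the boundary $M=0$ in every characteristic (Propositions~\ref{prop:pure} and~\ref{prop:boundary}).

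\subsection{Implications}

Theorem~\ref{thm:main} confirms the expectation of \cite[\S4.5]{DKSSVW} in every dimension. It also shows that in characteristic $p$ the dual weights need only agree up to powers of $p$, in the following sense. This weaker condition is necessary as well.

\begin{thm}\label{thm:converse}
Let $X_{A,\lambda}$ and $X_{B,\lambda}$ be invertible pencils of the same dimension, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The integer $d'$ and the multiset $\{q_0',\dots,q_n'\}$ are the same for $A$ and $B$.
\item For all powers $q$ of $p$ and all $\lambda\in\F_q$, the numerators of $P_{A,\lambda}$ and $P_{B,\lambda}$ have a common factor satisfying Theorem~\textup{\ref{thm:main}(d)}.
\item For all powers $q$ of $p$ and all $\lambda\in\F_q$, we have $\#X_{A,\lambda}(\F_q)\equiv\#X_{B,\lambda}(\F_q)\pmod q$.
\end{enumerate}
\end{thm}

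The congruence (iii) for equal dual weights is in \cite[\S1.3]{DKSSVW}.

The remaining hypothesis is invertibility. It is suggested in \cite[\S1.2]{DKSSVW} that Picard--Fuchs equations should govern common factors beyond the hypergeometric case. We prove this for smooth fibers of arbitrary pencils $F-\lambda M$ in $\PP^n$. Let $\Omega=\sum_i(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_n$.

\begin{thm}\label{thm:general}
Let $F_1,F_2\in\Z[x_0,\dots,x_n]$ be any forms of degree $n+1$ such that the pencils $F_i-\lambda M=0$ in $\PP^n_\Q$ have smooth generic fibers. Suppose that the two forms $\Res\,\Omega/(F_i-\lambda M)$ have the same minimal Picard--Fuchs equation, of order $D$. For every finite field $\F_q$ and every $\lambda\in\F_q$ at which both fibers are smooth, the two polynomials defined as in \eqref{eq:P} have a common factor in $\Z[T]$ of degree at least $D$. Outside a finite set of characteristics, they have one of degree exactly $D$.
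\end{thm}

We do not know whether the finite set can be taken to be empty.

\subsection{Plan of paper}

Section 2 collects the facts we need about exponential sums. Section 3 treats the undeformed polynomial $F_A$. Section 4 proves Theorems~\ref{thm:main} and~\ref{thm:converse}. Section 5, which is independent of Sections 2--4, proves Theorem~\ref{thm:general}. Section 6 returns to quartic K3 surfaces.

\section{Cohomological setup}

\subsection{Gauss sums and tori}

Fix a prime $\ell\neq p$ and embeddings of $\overline\Q$ into $\overline\Q_\ell$ and $\overline\Q_p$. Cohomology is $\ell$-adic and is taken over $\overline\F_p$, and $\Frob$ is the geometric Frobenius of $\F_q$. Fix a nontrivial additive character of $\F_p$, and let $\Theta$ be its composite with the trace from $\F_q$. We write $\cL(f)$ for the Artin--Schreier sheaf with trace function $\Theta\circ f$, so that $\cL(f^p)\cong\cL(f)$.

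Let $\omega$ be the Teichm\"uller character. For an abelian group $\Gamma$, let $\Gamma[q-1]$ be its $(q-1)$-torsion. For $s\in(\Q/\Z)[q-1]$ put
\[ \chi_s=\omega^{-(q-1)s},\qquad g(s)=\sum_{y\in\F_q^\times}\chi_s(y)\Theta(y), \]
with $\chi_s(0)=0$. Then $g(0)=-1$, $g(ps)=g(s)$, and $|g(s)|=\sqrt q$ for $s\neq0$. Also
\begin{equation}\label{eq:fourier}
\Theta(y)=\frac1{q-1}\sum_sg(s)\chi_{-s}(y)\qquad(y\in\F_q^\times).
\end{equation}
For a vector $\eta$ put $g(\eta)=\prod g(\eta_i)$ and $|\eta|=\sum\eta_i$. Let $\cL_\eta$ be the Kummer sheaf with trace function $\prod\chi_{\eta_i}(y_i)$.

Let $G\subset(\Q/\Z)^m$ be a finite group and $\Lambda_G\subset\Q^m$ its preimage. Let $\TT_G$ be the split torus over $\F_p$ with character lattice $\Lambda_G$. The standard basis vectors give characters $y_i$ of $\TT_G$, and we put $f=\sum y_i$. The isogeny $(y_i)\colon\TT_G\to\Gm^m$ is a universal homeomorphism followed by the Kummer cover $\TT_{G'}\to\Gm^m$. So the direct image of the constant sheaf is $\bigoplus_{\eta\in G'}\cL_\eta$ when $(q-1)G'=0$. By the K\"unneth formula,
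\begin{equation}\label{eq:torus}
H^i_c(\TT_G,\cL(f))=0\quad(i\neq m),\qquad H^m_c(\TT_G,\cL(f))=\bigoplus_{\eta\in G'}V_\eta,
\end{equation}
where $V_\eta$ is a line of weight $\#\{i:\eta_i\neq0\}$. For arbitrary $q$, Frobenius permutes these lines. It preserves $V_\eta$ exactly when $(q-1)\eta=0$, and it then acts by $(-1)^mg(\eta)$. A sum of $m$ monomials on $\Gm^m$ with nonsingular exponent matrix $A$ is of this form, with $G=\{\eta:\eta A=0\}$.

\subsection{Kloosterman sheaves and weights}

We use two results from the literature.

\begin{thm}[{Katz \cite[4.1.1, 5.6.2, Chapter 10]{GKM}}]\label{thm:katz}
Let $b_0,\dots,b_n$ be positive integers prime to $p$, with sum $e$. Let $\mu=\prod y_i^{b_i}\colon\Gm^{n+1}\to\Gm$. Then $R^i\mu_!(\cL(f)\otimes\cL_\eta)$ vanishes for $i\neq n$. For $i=n$ it is a lisse sheaf $\Kl$ of rank $e$, pure of weight $n$, tame at $0$, with all slopes at $\infty$ equal to $1/e$. If $p\nmid e$, the pullback of $\Kl$ by $w\mapsto w^e$ is isomorphic, as a representation of wild inertia at $\infty$, to $\bigoplus_c\cL(cw)$, where $c$ runs over the $e$ solutions of $c^e\prod b_i^{b_i}=e^e$.
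\end{thm}

Let $j\colon\Gm\to\A^1$ be the inclusion.

\begin{thm}[{Deligne \cite[1.8.1, 3.2.3, 3.3.1]{WeilII}}]\label{thm:deligne}
Let $\mathcal F$ be lisse and pure of weight $n$ on $\Gm$. The stalk $(j_*\mathcal F)_0$ has weights at most $n$. The group $H^1_c(\A^1,j_*\mathcal F)$ has weights at most $n+1$, and $H^2_c(\A^1,j_*\mathcal F)$ is pure of weight $n+2$. If $\mathcal F$ is totally wild at $\infty$, then this $H^1_c$ is pure of weight $n+1$ and $H^2_c$ vanishes.
\end{thm}

In all cases $H^0_c(\A^1,j_*\mathcal F)=0$.

\subsection{The cone}

Put
\[ t(\lambda)=(-1)^{n+1}\bigl(\#X_{A,\lambda}(\F_q)-\#\PP^{n-1}(\F_q)\bigr), \]
and let $t_r(\lambda)$ be the same number over $\F_{q^r}$. Then $P_{A,\lambda}=\exp(-\sum_rt_r(\lambda)T^r/r)$. Let
\[ W=\Spec\bigoplus_{k\geq0}\F_p[x_0,\dots,x_n]_{k\delta}, \]
where the subscript is the weighted degree. Both $F_A$ and $M$ are functions on $W$. The map $\A^{n+1}\to W$ is the quotient by $\mu_{\delta'}$ followed by a universal homeomorphism. Hence $H^i_c(W,\cL(F_A))$ is a direct summand of $H^i_c(\A^{n+1},\cL(F_A))$, and the same holds on the locus $M=0$.

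\begin{lem}\label{lem:cone}
With $F=F_A-\lambda M$, we have
\[ (-1)^{n+1}q\,t(\lambda)=\sum_{x\in W(\F_q)}\Theta(F(x))=\frac1{q-1}\sum_{z\in\F_q^\times}\ \sum_{x\in\F_q^{n+1}}\Theta(zF(x)). \]
\end{lem}

\begin{proof}
The reduced fibers of $\A^{n+1}\smallsetminus\{0\}$ and of $W\smallsetminus\{0\}$ over a rational point of $\PP(r_0,\dots,r_n)$ are torsors under quotients of $\Gm$ by finite subgroup schemes. Such a quotient is isomorphic to $\Gm$, so each fiber has $q-1$ rational points. In particular $\PP(r_0,\dots,r_n)$ has as many rational points as $\PP^n$.

The function $F$ has degree one on $W$, so it maps each fiber not lying over $X=X_{A,\lambda}$ bijectively to $\Gm$. The first sum is therefore
\[ 1+(q-1)\#X-(\#\PP^n-\#X)=q(\#X-\#\PP^{n-1}). \]
The double sum equals $q(1+(q-1)\#X)-q^{n+1}$, which is $q-1$ times the same number.
\end{proof}

\section{The undeformed polynomial}

We begin with $\lambda=0$. When $p$ divides $\det A$, the singularity of $F_A$ at the origin need not be isolated. Its exponential sum is pure nevertheless.

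\subsection{Purity in every characteristic}

\begin{prop}\label{prop:pure}
Let $F$ be a sum of chains and loops, in $m$ variables in all. For every $p$, the group $H^i_c(\A^m,\cL(F))$ vanishes for $i\neq m$ and is pure of weight $m$ for $i=m$.
\end{prop}

\begin{proof}
By the K\"unneth formula we may assume that $F$ is a single chain or loop. Let $A$ be its exponent matrix.

\emph{Vanishing.} For $i<m$ this follows from Artin vanishing and duality. For $i>m$, stratify $\A^m$ by the set $I$ of nonzero coordinates. If $F$ is a loop and $I$ contains all indices, then \eqref{eq:torus} applies. In every other case, split $I$ into maximal runs of consecutive indices, read cyclically for a loop. On the stratum, $F$ is a sum of polynomials in disjoint variables, one for each run.

Consider a run of length $l$ which is followed by an index outside $I$. It carries $l-1$ monomials. Together with its first variable, they form a coordinate system on $\Gm^l$. So its cohomology lies in degrees at most $(l-1)+2=l+1$, and its exponential sum is
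\begin{equation}\label{eq:run}
(q-1)(-1)^{l-1}.
\end{equation}
The only other kind of run contains the last variable of a chain. By \eqref{eq:torus}, its cohomology lies in degree $l$. Distinct runs of the first kind are followed by distinct indices outside $I$. Thus every stratum has cohomology in degrees at most $\#I+(m-\#I)=m$, and so does $\A^m$.

\emph{Purity.} Enlarge $\F_q$ so that the prime-to-$p$ part of $\det A$ divides $q-1$. Put $S_m=\sum_{x\in\F_q^m}\Theta(F(x))$. Let $\Sigma$ be the sum of $g(\eta)$ over the narrow $\eta$ with $(q-1)\eta=0$ and $\eta A=0$.

Suppose that $F$ is a loop. The equations $\eta_{i-1}+a_i\eta_i=0$ show that every nonzero solution of $\eta A=0$ is narrow. So the open stratum contributes $\Sigma+(-1)^m$. By \eqref{eq:run}, the term $(-1)^m$ and the contributions of the other strata add up to
\[ \Tr\begin{pmatrix}1&q-1\\1&-1\end{pmatrix}^m=(\sqrt q)^m+(-\sqrt q)^m. \]
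Here the two states record whether a coordinate is zero or nonzero. Hence $S_m=\Sigma$ for odd $m$, and $S_m=\Sigma+2q^{m/2}$ for even $m$.

Suppose that $F$ is a chain. For $y\in\F_q$ and $u\neq0$, formula \eqref{eq:fourier} gives
\[ \sum_{x\in\F_q}\Theta(x^ay)=q\,[y=0]+\sum_{as=0,\ s\neq0}g(s)\chi_{-s}(y),\qquad \sum_{x\in\F_q}\chi_{-u}(x)\Theta(x^ay)=\sum_{u+as=0}g(s)\chi_{-s}(y). \]
Every $s$ in the last sum is nonzero. Sum over $x_1$ using the first identity, and then over $x_2,\dots,x_m$ using the second, with $y=1$ at the last step. This gives
\[ S_m=\Sigma+qS_{m-2}, \]
where $S_{m-2}$ is the sum for the chain in $x_3,\dots,x_m$, with $S_0=1$ and $S_{-1}=0$.

In both cases $(-1)^mS_m$ is a sum of numbers $\alpha=q^k\prod(-g(s_i))$, where the product has $m-2k$ factors and all $s_i\neq0$. The indexing set is the same over every extension $\F_{q^r}$, and by the Hasse--Davenport relation each $\alpha$ is replaced by $\alpha^r$. By the trace formula and the vanishing just proved, the $\alpha$ are the eigenvalues of Frobenius on $H^m_c$. All of their conjugates have absolute value $q^{m/2}$.
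\end{proof}

\section{Proof of the main result}

\subsection{The hypergeometric factor}\label{sec:factor}

Let $G$ be a finite group with $J\subseteq G\subset\{\eta\in(\Q/\Z)^{n+1}:|\eta|=0\}$. The main examples are $J$ and
\[ G_A=\{\eta:\eta A=0,\ |\eta|=0\}, \]
the group of diagonal symmetries of determinant one of the transposed polynomial. The vector $\bq/d\in\Lambda_G$ is a character $w\colon\TT_G\to\Gm$. We also write $w$ for the coordinate on the target. Put $\cK_G=R^nw_!\cL(f)$.

If $G\subseteq G_1$ are two such groups, then $\cK_G$ is a direct summand of $\cK_{G_1}$ over $\F_p$. Indeed, the constant sheaf on $\TT_G$ is a direct summand of the direct image of the constant sheaf under the isogeny $\TT_{G_1}\to\TT_G$.

\begin{lem}\label{lem:K}
We have $R^iw_!\cL(f)=0$ for $i\neq n$. Over a finite extension of $\F_p$ there is a decomposition $\cK_G=\bigoplus_{\kappa\in G'/J'}\cK_\kappa$ with the following properties.
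\begin{enumerate}[\rm(a)]
\item $\cK_\kappa$ is lisse of rank $e$, pure of weight $n$, and tame at $0$. All of its slopes at $\infty$ equal $d'/e$.
\item $\cK_\kappa$ is geometrically invariant under $w\mapsto\zeta w$ whenever $\zeta^{d'}=1$.
\item If $e=d'$, then wild inertia at $\infty$ acts on $\cK_\kappa$ as on $\bigoplus_{c\ \mathrm{critical}}\cL(cw)$.
\item $H^1_c(\Gm,\cK_\kappa)=\bigoplus_{\eta\in\kappa}V_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the $q_i$ are coprime, $\TT_J$ is the subtorus $\prod y_i^{q_i}=w^d$ of $\Gm^{n+1}\times\Gm$. Over a field with $(q-1)G'=0$, the direct image of the constant sheaf under $\TT_G\to\TT_J$ is the sum of the sheaves $\cL_\eta$, with one $\eta$ from each coset $\kappa\in G'/J'$. By base change, the corresponding summand of $Rw_!\cL(f)$ is the pullback by $w\mapsto w^d$ of
\[ R\bigl(\textstyle\prod y_i^{q_i}\bigr)_!(\cL(f)\otimes\cL_\eta). \]
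This gives (b).

The map $y_i\mapsto y_i^{q_i/q_i'}$ is a universal homeomorphism, and it carries $\cL(f)\otimes\cL_\eta$ to a sheaf of the same form. So Theorem~\ref{thm:katz} applies with $b_i=q_i'$. Pullback by $w\mapsto w^{d'}$ multiplies the slopes by $d'$. Pullback by $w\mapsto w^p$ preserves slopes and takes $\cL(cw)$ to $\cL(c^{1/p}w)$, and the set of critical values is stable under $c\mapsto c^{1/p}$. This proves the vanishing, (a) and (c). Finally $H^1_c(\Gm,\cK_\kappa)=H^{n+1}_c(\TT_J,\cL(f)\otimes\cL_\eta)$, which gives (d).
\end{proof}

For $\lambda\in\F_q$ and $i=1,2$, define
\[ E^i_{G,\lambda}=H^i_c\bigl(\A^1,j_*\cK_G\otimes\cL(-\lambda w)\bigr)(1), \]
and define $E^i_{\kappa,\lambda}$ in the same way. Put
\[ R_{G,\lambda}=\det(1-T\Frob\mid E^1_{G,\lambda}),\qquad U_{G,\lambda}=\det(1-T\Frob\mid E^2_{G,\lambda}), \]
and let $h_G(\lambda)$ be the trace of Frobenius on $E^1_{G,\lambda}$ minus its trace on $E^2_{G,\lambda}$. Let $\Gamma_G=G+\Q\bq\subset(\Q/\Z)^{n+1}$. Put $\epsilon(\eta)=1$ if $\eta$ lies in $G$ and is not narrow, and $\epsilon(\eta)=0$ otherwise.

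\begin{prop}\label{prop:R}
The following hold for every $q$ and every $\lambda\in\F_q$.
\begin{enumerate}[\rm(a)]
\item $E^1_{G,\lambda}$ has weights at most $n-1$, and $E^2_{G,\lambda}$ is pure of weight $n$. If $\lambda$ is not critical, then $E^1_{G,\lambda}$ is pure of weight $n-1$ and $E^2_{G,\lambda}=0$.
\item We have
\begin{equation}\label{eq:degree}
\deg R_{G,\lambda}=\begin{cases}\nu(G')+[G':J']\max(0,e-d')&\text{if $\lambda$ is nonzero and not critical,}\\ \nu(G')&\text{if }\lambda=0,\\ \nu(G')-\#\{\kappa\in G'/J':\nu(\kappa)>0\}&\text{if $\lambda$ is critical.}\end{cases}
\end{equation}
If $\lambda$ is critical, then $\deg U_{G,\lambda}=\#\{\kappa\in G'/J':\nu(\kappa)=0\}$.
\item For $\lambda\neq0$,
\begin{equation}\label{eq:trace}
h_G(\lambda)=\frac{(-1)^{n+1}}{q(q-1)}\sum_{\eta\in\Gamma_G[q-1]}q^{\epsilon(\eta)}g(\eta)\,g(-|\eta|)\,\chi_{|\eta|}(-\lambda).
\end{equation}
Moreover $h_G(0)=(-1)^{n+1}q^{-1}\sum g(\eta)$, summed over the narrow $\eta\in G[q-1]$.
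\item $R_{G,\lambda}$ and $U_{G,\lambda}$ lie in $\Q[T]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:K}, the Swan conductor of $\cK_\kappa\otimes\cL(-\lambda w)$ at $\infty$ is $\max(e,d')$, $d'$ or $d'-1$ in the three cases of \eqref{eq:degree}. In the first two cases the sheaf is totally wild at $\infty$. In the third, exactly one slope is zero. Part (a) now follows from Theorem~\ref{thm:deligne}.

Next consider the exact sequence
\[ 0\to(j_*\cK_G)_0\to H^1_c(\Gm,\cK_G)\to E^1_{G,0}(-1)\to0. \]
The first term has weights at most $n$, and the last is pure of weight $n+1$. The middle term is $\bigoplus_{\eta\in G'}V_\eta$. Therefore
\begin{equation}\label{eq:stalk}
(j_*\cK_G)_0=\bigoplus_{\eta\in G'\text{ not narrow}}V_\eta,\qquad\dim(j_*\cK_\kappa)_0=d'-\nu(\kappa).
\end{equation}
By the Grothendieck--Ogg--Shafarevich formula, $\dim E^1_{\kappa,\lambda}-\dim E^2_{\kappa,\lambda}$ is the Swan conductor minus $d'-\nu(\kappa)$. This proves (b) when $\lambda$ is not critical.

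If $\lambda$ is critical, the difference is $\nu(\kappa)-1$. Also $\dim E^2_{\kappa,\lambda}\leq1$, because only one slope is zero. If $\nu(\kappa)=0$, this forces $\dim E^2_{\kappa,\lambda}=1$. Conversely, suppose $E^2_{\kappa,\lambda}\neq0$. Then $\cL(\lambda w)$ is geometrically a quotient of $\cK_\kappa$. By Lemma~\ref{lem:K}(b), so are the $e$ distinct sheaves $\cL(\zeta\lambda w)$ with $\zeta^e=1$. Since $\cK_\kappa$ has rank $e$, it is their direct sum. It is then unramified at $0$, and \eqref{eq:stalk} gives $\nu(\kappa)=0$. This completes (b).

The trace formula and \eqref{eq:stalk} give
\begin{equation}\label{eq:h}
(-1)^{n+1}q\,h_G(\lambda)=\sum_{\TT_G(\F_q)}\Theta(f-\lambda w)-\sum_{\eta\in G[q-1]}\epsilon(\eta)g(\eta).
\end{equation}
For $\lambda=0$, part (c) follows from \eqref{eq:torus}. For $\lambda\neq0$, expand each $\Theta(y_i)$ and $\Theta(-\lambda w)$ by \eqref{eq:fourier}. The character $\chi_s(w)\prod\chi_{\eta_i}(y_i)$ of $\TT_G(\F_q)$ is trivial exactly when $\tilde\eta+\tilde s\bq/d\in\Lambda_G$, where the tildes denote lifts to $\Q$. This means that $s=-|\eta|$ and $\eta\in\Gamma_G$. So the first sum in \eqref{eq:h} is
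\[ \frac1{q-1}\sum_{\eta\in\Gamma_G[q-1]}g(\eta)\,g(-|\eta|)\,\chi_{|\eta|}(-\lambda). \]
The term of an element $\eta\in G$ is $-g(\eta)/(q-1)$, and subtracting $g(\eta)$ multiplies it by $q$. This proves (c).

An automorphism of $\Q(\zeta_{q-1},\zeta_p)$ that fixes $\zeta_p$ permutes the terms of the sums in (c). One that fixes $\zeta_{q-1}$ fixes each term, because the characters in each product of Gauss sums multiply to $1$. Hence $h_G(\lambda)\in\Q$ over every extension of $\F_q$, and so $R_{G,\lambda}/U_{G,\lambda}\in\Q(T)$. The two polynomials are coprime by (a), which gives (d).
\end{proof}

We define $R_\lambda=R_{J,\lambda}$. If $e=d'$, then $q_i'<d'$ for all $i$, so $\bq/d'\in J'$ is narrow. Hence $U_{J,\lambda}=1$ for all $\lambda$, and \eqref{eq:degree} becomes the formula in Theorem~\ref{thm:main}(b).

The map $s\mapsto s\bq$ identifies $\Q/\Z$ with $\Gamma_J$. Using $g(ps)=g(s)$, and multiplying the index $s$ by a power of $p$, we can rewrite \eqref{eq:trace} as
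\begin{equation}\label{eq:hJ}
h_J(\lambda)=\frac{(-1)^{n+1}}{q(q-1)}\sum_{(q-1)s=0}q^{\epsilon(s\bq)}\,g(-d's)\,\chi_{d's}(-\lambda)\prod_ig(q_i's).
\end{equation}
Here $\epsilon(s\bq)=1$ exactly when $d's=0$ and $q_i's=0$ for some $i$. The formula for $h_J(0)$ can be rewritten in the same way. So $R_\lambda$ depends only on $q$, $\lambda$, $d'$ and the multiset of the $q_i'$. When $p\nmid d\prod q_i$, the sum \eqref{eq:hJ} is the finite hypergeometric sum of \cite[Theorem 1.3]{BCM}, as anticipated in \cite[\S4.4]{DKSSVW}.

\subsection{Extension across the boundary}

The open set $M\neq0$ of $W$ is a torus. Its characters are the Laurent monomials $x^v$ of weighted degree divisible by $\delta$. The map $v\mapsto vA^{-1}$ identifies this lattice with $\Lambda_{G_A}$. It sends the rows of $A$ to the standard basis, and $\one$ to $\bq/d$. Thus the torus is $\TT_{G_A}$, and on it we have $F_A=f$ and $M=w$. For the map $M\colon W\to\A^1$, put
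\[ \cR^b=R^bM_!\cL(F_A). \]
By Lemma~\ref{lem:K}, we have $j^*\cR^n=\cK_{G_A}$, and $\cR^b$ is supported at $0$ for $b\neq n$.

\begin{prop}\label{prop:boundary}
In every characteristic, $\cR^n=j_*\cK_{G_A}$, the stalk $\cR^{n+1}_0$ is pure of weight $n+1$, and $\cR^b=0$ for $b\neq n,n+1$.
\end{prop}

\begin{proof}
Consider the Leray spectral sequence
\[ H^a_c(\A^1,\cR^b)\Rightarrow H^{a+b}_c(W,\cL(F_A)). \]
We have $H^2_c(\A^1,\cR^n)=0$, because $\cK_{G_A}$ is totally wild at $\infty$. So only the columns $a=0,1$ are nonzero, and the sequence degenerates. By Proposition~\ref{prop:pure}, its limit is concentrated in degree $n+1$ and is pure of weight $n+1$. This proves the assertions for $b\neq n$. It also shows that $H^0_c(\A^1,\cR^n)=0$ and that $H^1_c(\A^1,\cR^n)$ is pure of weight $n+1$.

The vanishing of $H^0_c$ means that $\cR^n\to j_*\cK_{G_A}$ is injective. The cokernel is supported at $0$, and it has weights at most $n$ by Theorem~\ref{thm:deligne}. Since $H^0_c(\A^1,j_*\cK_{G_A})=0$, the connecting map embeds the stalk of the cokernel in $H^1_c(\A^1,\cR^n)$. Comparing weights, we find that the cokernel is zero.
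\end{proof}

\subsection{The common factor}

The next theorem is stronger than parts (a)--(c) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:group}
Let $X_{A,\lambda}$ be an invertible pencil and let $\F_q$ be any finite field. There is a polynomial $C_A$, whose reciprocal roots have absolute value $q^{(n-1)/2}$, such that for every $\lambda\in\F_q$
\begin{equation}\label{eq:factorization}
P_{A,\lambda}=\frac{C_A\,R_{G_A,\lambda}}{U_{G_A,\lambda}},
\end{equation}
and this fraction is in lowest terms. For every group $G$ with $J\subseteq G\subseteq G_A$, the polynomial $R_{G,\lambda}$ lies in $1+T\Z[T]$ and divides the numerator.

In particular, if $A$ and $B$ have the same dual weights and $G=G_A\cap G_B$, then the numerators of $P_{A,\lambda}$ and $P_{B,\lambda}$ have the common factor $R_{G,\lambda}$. It is divisible by $R_\lambda$, and its degree is given by \eqref{eq:degree}.
\end{thm}

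\begin{proof}
Compute the sum over $W(\F_q)$ in Lemma~\ref{lem:cone} along the fibers of $M$. By Proposition~\ref{prop:boundary} and the trace formula,
\begin{align*}
q\,t(\lambda)&=-\sum_{w\in\F_q}\Theta(-\lambda w)\Tr\bigl(\Frob\mid(j_*\cK_{G_A})_w\bigr)+\Tr(\Frob\mid\cR^{n+1}_0)\\
&=q\,h_{G_A}(\lambda)+\Tr(\Frob\mid\cR^{n+1}_0).
\end{align*}
This holds over every extension of $\F_q$. It gives \eqref{eq:factorization} with $C_A=\det(1-T\Frob\mid\cR^{n+1}_0(1))$. The numerator has weights at most $n-1$ and the denominator has weight $n$, so nothing cancels.

Since $\cK_G$ is a direct summand of $\cK_{G_A}$, the polynomial $R_{G,\lambda}$ divides $R_{G_A,\lambda}$. In the same way $R_\lambda$ divides $R_{G,\lambda}$. The polynomial $R_{G,\lambda}$ is rational by Proposition~\ref{prop:R}(d) and divides an element of $1+T\Z[T]$, so it is integral.
\end{proof}

Theorem~\ref{thm:main}(a) is the case $G=J$. Part (b) was proved in Section~\ref{sec:factor}, and part (c) follows from \eqref{eq:factorization} and Proposition~\ref{prop:R}(a). When $p\nmid\det A\det B$ and $\lambda$ is not critical, the degree for $G=G_A\cap G_B$ is $\nu(G)$. This is the number of invariant monomial forms on the Fermat cover of \cite{Klo}.

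\begin{exm}\label{exm:sharp}
Let $a_0,\dots,a_{n-1}$ be the first terms $2,3,7,43,\dots$ of Sylvester's sequence. Put $a_n=d=a_0\cdots a_{n-1}$, so that $\sum1/a_i=1$. The polynomials
\[ F_A=\sum_{i=0}^nx_i^{a_i},\qquad F_B=x_0^2x_n+\sum_{i=1}^{n-1}x_i^{a_i}+x_n^{d/2} \]
both have dual weights $q_i=d/a_i$. An element of $G_A$ is determined by its first $n$ coordinates, so $\#G_A\leq d$ and $G_A=J$. By \eqref{eq:torus}, each coordinate stratum of $\{M=0\}\subset\A^{n+1}$ has cohomology with coefficients in $\cL(F_A)$ only in degrees at most $n$. Hence $C_A=1$. Therefore $P_{A,\lambda}=R_\lambda$, and this is the greatest common factor of the two pencils for all $q$ and $\lambda$.
\end{exm}

\subsection{Unit roots and point counts}

Write $q=p^k$, and let $\sigma(a)$ be the sum of the base-$p$ digits of $a$. Stickelberger's theorem states that
\begin{equation}\label{eq:stick}
\ord_pg(s)=\sum_{i=0}^{k-1}\{p^is\}=\frac{\sigma(a)}{p-1}\qquad\Bigl(s=\frac a{q-1},\ 0\leq a<q-1\Bigr),
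\end{equation}
where braces denote the fractional part. The next proof follows the method of Ax \cite{Ax}.

\begin{prop}\label{prop:congruence}
For all $q$ and all $\lambda\in\F_q$, we have $t(\lambda)\equiv h_J(\lambda)\pmod q$.
\end{prop}

\begin{proof}
Both sides are integers, so we may work $p$-adically. With the convention $0^0=1$, we have $\Theta(y)=\sum_{a=0}^{q-1}c_a\omega(y)^a$ for all $y\in\F_q$, where
\begin{equation}\label{eq:c}
(q-1)c_a=\begin{cases}(1-q)g(0)&\text{if }a=0,\\ g(a/(q-1))&\text{if }0<a<q-1,\\ q\,g(0)&\text{if }a=q-1.\end{cases}
\end{equation}
Insert this in the double sum of Lemma~\ref{lem:cone}. We obtain
\[ (-1)^{n+1}q\,t(\lambda)=\sum_{(\ba,b)}c_{a_0}\cdots c_{a_n}c_b\,\omega(-\lambda)^b\,q^\tau(q-1)^{n+1-\tau}. \]
The indices are those $(\ba,b)\in\{0,\dots,q-1\}^{n+2}$ for which $q-1$ divides $|\ba|+b$ and every entry of $\ba A+b\one$. The integer $\tau$ is the number of zero entries of $\ba A+b\one$.

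Cyclic rotation of the $k$ base-$p$ digits of all entries preserves the set of indices and preserves $\tau$. By \eqref{eq:stick}, the valuation of $c_{a_0}\cdots c_{a_n}c_b$ is the sum of $(|\ba|+b)/(q-1)$ over the $k$ rotations. The zero index contributes $q^{n+1}$. Every other term is divisible by $q$. It is divisible by $q^2$ unless $\tau=0$ and some rotation satisfies $|\ba|+b=q-1$.

For such a rotation, the vector $\ba A+b\one$ has entries at least $q-1$ and weighted degree $(q-1)\delta=(q-1)\sum r_j$. So it equals $(q-1)\one$. Since the $q_i$ are coprime, it follows that
\begin{equation}\label{eq:special}
(\ba,b)=(u\bq,\ q-1-du)\quad\text{for an integer }u\text{ with }0\leq u\leq(q-1)/d.
\end{equation}

To each $s\in(\Q/\Z)[q-1]$ attach the index with $a_i=(q-1)\{q_is\}$ and
\[ b=\begin{cases}(q-1)\{-ds\}&\text{if }\epsilon(s\bq)=0,\\ q-1&\text{if }\epsilon(s\bq)=1.\end{cases} \]
These indices are distinct, they have $\tau=0$, and rotation permutes them. They include \eqref{eq:special}, for $s=u/(q-1)$. So only they contribute modulo $q^2$. By \eqref{eq:c}, the term attached to $s$ equals the term of $\eta=s\bq$ in the formula of Proposition~\ref{prop:R}(c) for $(-1)^{n+1}q\,h_J(\lambda)$, times a power of $1-q$. This includes $\lambda=0$, where only the terms with $b=0$ remain. Each term is divisible by $q$, so the power of $1-q$ does not matter modulo $q^2$. Hence $q\,t(\lambda)\equiv q\,h_J(\lambda)\pmod{q^2}$.
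\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(d)}]
Write $P_{A,\lambda}/R_\lambda=\prod(1-\alpha T)^{m_\alpha}$, with distinct $\alpha$ and $m_\alpha\neq0$. Apply Proposition~\ref{prop:congruence} over every $\F_{q^r}$. It shows that the power series $\sum_\alpha m_\alpha/(1-\alpha T/q)$ has integer coefficients. So it has no pole in the open unit disc at any finite place, and each $\alpha/q$ is an algebraic integer. The same argument applies to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:converse}}]
Under (i) the two pencils have the same $R_\lambda$, so (ii) follows by applying Theorem~\ref{thm:main} to each of them. Taking traces gives (iii) from (ii).

Assume (iii). By Proposition~\ref{prop:congruence}, the functions $h_J$ of the two pencils agree modulo $q$. Fix an integer $b\geq1$, let $q>b+1$, and put
\[ \beta_q(b)=\sum_{\lambda\in\F_q^\times}h_J(\lambda)\,\omega(-\lambda)^b. \]
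These numbers also agree modulo $q$. By \eqref{eq:hJ},
\[ \beta_q(b)=(-1)^{n+1}\,\frac{g(-b/(q-1))}q\sum_s\prod_ig(q_i's), \]
where $s$ runs over those of the numbers
\[ s=\frac b{d'(q-1)}+\frac l{d'},\qquad0\leq l<d', \]
for which $(q-1)s\in\Z$. The factor before the sum has valuation $-\sigma(b)/(p-1)$.

If $l\neq0$, choose $i$ with $d'\nmid q_i'l$. Then $\{p^vq_i's\}\geq1/d'$ whenever $p^vq_i'b<q-1$. By \eqref{eq:stick}, the valuation of this term tends to infinity with $q$. The term with $l=0$ occurs exactly when $d'\mid b$. Therefore
\[ \lim_{q\to\infty}(p-1)\ord_p\beta_q(b)=\begin{cases}\infty&\text{if }d'\nmid b,\\ \sum_i\sigma(q_i'a)-\sigma(b)&\text{if }b=d'a.\end{cases} \]
This limit is the same for both pencils. So they have the same $d'$ and the same function $a\mapsto\sum_i\sigma(q_i'a)$.

It remains to show that the functions $a\mapsto\sigma(ua)$, for positive integers $u$ prime to $p$, are linearly independent. Legendre's formula gives
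\[ \sigma(ua)-\sigma(u(a-1))=u-(p-1)\sum_{l=0}^{u-1}\ord_p(ua-l). \]
Suppose there is a relation, and let $u_0$ be the largest $u$ occurring in it. Let $a$ run through positive integers converging $p$-adically to $(u_0-1)/u_0$. The right side is then unbounded for $u=u_0$ and bounded for every $u<u_0$. This is a contradiction, and (i) follows.
\end{proof}

\section{Pencils that are not invertible}

We now prove Theorem~\ref{thm:general}. A Picard--Fuchs equation determines a local system over $\C$, but in general it leaves the Galois action undetermined up to a twist. In \cite{DKSSVW} the analogous ambiguity is removed with the unit root. We use instead the fiber $X_\infty=\{M=0\}$, which is the same for all of the pencils. Put $m=n-1\geq1$, and let $S\subset\A^1_\Z$ be the open set over which both pencils are smooth.

\subsection{The local system of the holomorphic form}

Fix one of the two pencils, with projection $\pi$. Let $\mathcal H$ be the primitive part of $R^m\pi_*\Q$ on $S(\C)$. Let $N$ be the logarithm of the unipotent part of the monodromy at $\infty$. The dual complex of $X_\infty$ is an $m$-sphere. A generator of its top cohomology gives a class of weight zero in $H^m(X_\infty,\Q)$. Let $\gamma$ be the specialization of this class to a nearby fiber, and let $V$ be the local system generated by $\gamma$.

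\begin{lem}\label{lem:V}
The class $\gamma$ is nonzero and spans the image of $N^m$. The local system $V\subseteq\mathcal H$ is absolutely irreducible of rank $D$, and $N^m$ vanishes on $\mathcal H/V$. The dual of $V\otimes\C$ is the local system of solutions of the Picard--Fuchs equation.
\end{lem}

\begin{proof}
For the nonvanishing we argue as in \cite{Ste}. All intersections of components of $X_\infty$ are projective spaces. By the Mayer--Vietoris resolution, our class therefore generates $H^m(X_\infty,\cO)$. It extends to the preimage of a small disc around $\infty$, and so gives a section of $R^m\pi_*\cO$. For a family of hypersurfaces of degree $n+1$ this sheaf is a line bundle whose formation commutes with base change. The section is thus nonzero near $\infty$. Hence $\gamma$ has a nonzero component of Hodge type $(0,m)$.

Specialization is a morphism of mixed Hodge structures. So $\gamma$ lies in the weight zero part of the limit, which is the image of $N^m$. That part has dimension at most $h^{0,m}=1$. This proves the first assertion, and it shows that $\gamma$ is primitive.

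The local system $\mathcal H\otimes\C$ is semisimple, and its isotypic components are subvariations of Hodge structure \cite[1.12--1.13]{DelFin}. Decompose it into irreducible summands. As $N^m$ has rank one, it is nonzero on exactly one summand. This summand contains $\gamma$, so it is $V\otimes\C$, and it has multiplicity one. Hence $V$ is a rational subvariation. We have seen that $V^{0,m}\neq0$, so $V^{m,0}\neq0$. The holomorphic form is therefore a section of $V\otimes\cO$. By irreducibility it generates this connection at the generic point, which proves the remaining claims.
\end{proof}

\subsection{Frobenius}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:general}}]
Let $V_i$ and $\gamma_i$ be attached to $F_i$. By Lemma~\ref{lem:V}, the local systems $V_1$ and $V_2$ are isomorphic over $\C$, and hence over $\Q$. An isomorphism $\phi$ preserves the image of $N^m$, so we may assume that $\phi(\gamma_1)=\gamma_2$.

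Pass to $\Q_\ell$-coefficients. Let $\Pi=\pi_1(S_\Q)$, let $\Pi^{\mathrm g}$ be its geometric subgroup, and let $\Delta\subset\Pi$ be the decomposition group at the rational point $\infty$. Then $\Pi=\Pi^{\mathrm g}\Delta$. All strata of $X_\infty$ are geometrically connected and defined over $\Q$, so the Galois group acts trivially on the dual complex. Specialization is $\Delta$-equivariant, so $\Delta$ fixes $\gamma_1$ and $\gamma_2$. For $\rho\in\Delta$ and $x\in\Pi^{\mathrm g}$ we get
\[ \rho\,x\gamma_i=(\rho x\rho^{-1})\gamma_i\qquad(i=1,2). \]
The vectors $x\gamma_i$ span $V_i\otimes\Q_\ell$. It follows that this space is stable under $\Pi$, and that $\phi$ is $\Pi$-equivariant.

The primitive cohomology of each pencil is lisse on the normal scheme $S[1/\ell]$, and $\Pi$ surjects onto $\pi_1(S[1/\ell])$. So the two lisse sheaves have a common subsheaf $V_\ell$ of rank $D$. Given $\lambda\in S(\F_q)$, choose $\ell\neq p$. Then $\det(1-T\Frob_\lambda\mid V_\ell)$ divides both polynomials in $\Q_\ell[T]$. Their greatest common divisor, normalized to lie in $1+T\Z[T]$, therefore has degree at least $D$.

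To finish, we fix $\ell$ and show that this determinant is rational for almost all $p$. Suppose that $p\neq\ell$ and that the reduced complement of $S$ in $\PP^1$ is \'etale over $\Z_p$. By the specialization theorem for the tame fundamental group \cite[\S8.17]{ESDE}, the geometric monodromy group and the local monodromy at $\infty$ are the same in characteristic $p$ as in characteristic zero. Let $\mathcal H_\ell$ be the primitive cohomology sheaf of the first pencil on $S_{\F_p}$, with $\overline\Q_\ell$-coefficients. By Lemma~\ref{lem:V}, $V_\ell$ is its only irreducible constituent with $N^m\neq0$. For a pure sheaf of weight $m$, the $i$th graded piece of the local monodromy filtration has weight $m+i$ \cite[1.8.4]{WeilII}. So $V_\ell$ is the only constituent with a Frobenius eigenvalue of weight zero at $\infty$.

Let $\tau\in\Gal(\overline\Q/\Q)$. Lafforgue's theorem \cite[VII.6]{Laf}, applied after a constant twist, attaches to each constituent an irreducible lisse sheaf whose Frobenius polynomials are the $\tau$-conjugates of its own. The Frobenius polynomials of $\mathcal H_\ell$ are rational, so by Chebotarev's theorem this operation permutes the constituents. By \cite[9.8]{DelConst}, it also conjugates the semisimplified representation of the Weil group at $\infty$. It therefore preserves the presence of an eigenvalue of weight zero, and so it fixes $V_\ell$. Hence $\det(1-T\Frob_\lambda\mid V_\ell)$ is rational. It divides an element of $1+T\Z[T]$, so it is integral.
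\end{proof}

\section{Quartic K3 surfaces}

\subsection{The five symmetric pencils}

The quartic pencils $\mathsf F_4$, $\mathsf F_2\mathsf L_2$, $\mathsf F_1\mathsf L_3$, $\mathsf L_2\mathsf L_2$ and $\mathsf L_4$ of \cite[\S5.1]{DKSSVW} are those built from Fermat terms and loops. They have dual weights $(1,1,1,1)$. The factorization below is proved there for $p\neq2,5,7$ and $\lambda^4\neq256$.

\begin{cor}
For each of the five pencils, every finite field $\F_q$ and every $\lambda\in\F_q$, we have $P_{A,\lambda}=Q_{A,\lambda}R_\lambda$ in $\Z[T]$. The reciprocal roots of $Q_{A,\lambda}$ are $q$ times roots of unity. The factor $R_\lambda$ is the same for all five pencils. It has degree $3$ if $\lambda^4\neq256$, degree $2$ if $\lambda^4=256$ and $p$ is odd, and degree $0$ if $\lambda=0$ and $p=2$.
\end{cor}

\begin{proof}
For odd $p$ we have $e=d'=4$ and $D_p=3$. For $p=2$ we have $e=4$, $d'=1$ and $D_2=0$. This gives the degrees.

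Critical values occur only for odd $p$. If a coset $\eta+J$ had no narrow element, then the coordinates of $\eta$ would be $0,\frac14,\frac12,\frac34$ in some order, contradicting $|\eta|=0$. So $U_{G_A,\lambda}=1$ by Proposition~\ref{prop:R}, and $P_{A,\lambda}$ is a polynomial. If $\alpha$ is a reciprocal root of $Q_{A,\lambda}$, then $\alpha/q$ is an algebraic integer by Theorem~\ref{thm:main}(d). Its conjugates have absolute value at most $1$, because the numerator of \eqref{eq:factorization} has weights at most $2$. By Kronecker's theorem it is a root of unity.
\end{proof}

\subsection{Two examples in small characteristic}

\begin{exm}\label{exm:drop}
The polynomial $F_A=x_0^3x_1+x_1^4+x_2^4+x_3^4$ has dual weights $(4,2,3,3)$, so $d=12$ and $D=6$. For $\lambda$ nonzero and not critical, Theorem~\ref{thm:main}(b) gives the following degrees.
\[ \begin{array}{c|ccc|c}p&d'&e&D_p&\deg R_\lambda\\ \hline 2&3&8&0&5\\ 3&4&8&0&4\\ \geq5&12&12&6&6\end{array} \]
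Let $p=2$. Since $\det A=3\cdot2^6$, we have $G_A'=J'$, and so $R_{G_A,\lambda}=R_\lambda$. Since $\sum_x\Theta(zx^4)=0$ for $z\neq0$, Lemma~\ref{lem:cone} gives $P_{A,0}=1$, and so $C_A=1$. Thus for $\lambda\neq0$ the whole of $P_{A,\lambda}$ equals $R_\lambda$ and has degree $5$. The lower bound $D$ of \cite{DKSSVW} therefore fails in this characteristic.
\end{exm}

\begin{exm}
The Dwork pencil of quartics and the pencil $x_0^2+x_1^4+x_2^8+x_3^8=\lambda M$ in $\PP(4,2,1,1)$ have different dual weights. Their Picard--Fuchs equations have orders $3$ and $4$. For $p=2$, however, both have $d'=1$ and all $q_i'=1$. So in characteristic $2$ their zeta functions share a cubic factor for every $\lambda\neq0$, and their point counts are congruent modulo $q$. By Theorem~\ref{thm:converse}, in each odd characteristic this congruence fails for some $q$ and $\lambda$.
\end{exm}

\end{document}
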